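# A short proof that logarithmic observation time is necessary and sufficient for recovering a Hawkes network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linkerhägner, Bortolasi, Baldassari, de Hoop and Dokmanić proved that observation time of order $\log d$ is necessary and sufficient for exact recovery of a sparse, weakly coupled Hawkes network on $d$ nodes. We give a short, elementary proof of both halves, for their estimator and their hard family. For the upper bound we write the process as a sum of independent copies with small background rates, so temporal dependence never has to be estimated. For the lower bound we truncate a likelihood ratio and count. The proof also gives the optimal dependence on the coupling strength $\alpha$, which they left open: the required time is of order $\alpha^{-2}\log d$.

## 1. Setting and results

### Model and estimator

Fix $\beta>0$, $0<\mu_-\le\mu_+$, $0<w_-\le w_+$ and integers $m\ge k\ge1$. We call these the *fixed parameters*. Let $N=(N_1,\dots,N_d)$ be the stationary Hawkes process with intensities
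$$
\lambda_i(t)=\mu_i+\sum_j\theta_{ij}X_j(t-),\qquad X_j(t)=\int_{(-\infty,t]}e^{-\beta(t-s)}\,dN_j(s).
$$
Let $\alpha>0$ satisfy $k\alpha w_+<\beta$. The class $\mathcal G_{d,k}(\alpha)$ consists of the models in which

- every $\mu_i$ lies in $[\mu_-,\mu_+]$;
- every $\theta_{ij}$ lies in $\{0\}\cup[\alpha w_-,\alpha w_+]$;
- every parent set $S_i=\{j:\theta_{ij}>0\}$ has at most $k$ elements.

We observe $X(0)$ and the events in $[0,T]$, and must recover all the $S_i$.

The estimator of [1] has a bin width $h$ and a clipping level $R$. Put $n=\lfloor T/h\rfloor$ and, for $0\le r<n$,
$$
Z_{j,r}=\min\{X_j(rh),R\},\qquad Y_{i,r}=\min\{N_i((rh,(r+1)h]),1\}.
$$
With a bar denoting the average over $r$, form the empirical covariances
$$
\widehat F_{ij}=\overline{Z_jY_i}-\overline{Z_j}\;\overline{Y_i},\qquad 
\widehat\Sigma_{j\ell}=\overline{Z_jZ_\ell}-\overline{Z_j}\;\overline{Z_\ell}.
$$
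For each $i$, let $C=\widehat C_i$ index the $m$ largest scores $\widehat F_{ij}$, with ties broken arbitrarily. Let $\widehat\Sigma_C=(\widehat\Sigma_{j\ell})_{j,\ell\in C}$, and set
$$
\widehat y=\widehat\Sigma_C^{-1}(\widehat F_{ij})_{j\in C},\qquad 
\widehat S_i=\{j\in C:\widehat y_j\ge\alpha w_-h/2\}.
$$
The estimator *succeeds* if, for every $i$, the matrix $\widehat\Sigma_{\widehat C_i}$ is invertible and $\widehat S_i=S_i$.

### The theorems

**Theorem 1 (upper bound).** There is $\delta\in(0,1]$, depending only on the fixed parameters, with the following property. For all $0<h\le\delta$ and $R\ge1/\delta$ there is $c>0$, depending only on $h$, $R$ and the fixed parameters, such that
$$
\mathbb P(\text{the estimator succeeds})\ge1-18d^2e^{-c\alpha^2T}
$$
for all $0<\alpha\le\delta$, $d\ge m$, $T\ge1$ and all models in $\mathcal G_{d,k}(\alpha)$.

In particular, if $d\ge2$ and $T\ge\max\{2,8/(c\alpha^2)\}\log d$, the failure probability is at most $1/d$. This gives Theorem 3.1 of [1] with $\alpha_0=\delta$ and $c_*=1$. The tuning used there is $R=A_R/\alpha$ and $h=A_h\alpha^2$ with $A_R\ge1\ge A_h$, so it is covered. As in the proof in [1], invertibility is part of the high-probability event. It cannot hold almost surely, since all the $Z_{j,r}$ equal $R$ with positive probability.

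For the lower bound, fix a target node $i_\star$ and rates $\bar\mu,\bar\mu_\star\in[\mu_-,\mu_+]$, and put $\theta=\alpha w_-$. For each of the $M=\binom{d-1}{k}$ sets $S\subset[d]\setminus\{i_\star\}$ of size $k$, define a model $\mathbb P_S$ in $\mathcal G_{d,k}(\alpha)$ as follows. The target has background rate $\bar\mu_\star$ and all other nodes have background rate $\bar\mu$. The only nonzero interactions are $\theta_{i_\star j}=\theta$ for $j\in S$.

**Theorem 2 (lower bound).** There is a sequence $r_d\to0$, depending only on $(\beta,\bar\mu,\bar\mu_\star,k)$, such that for every $T>0$ and every estimator $\widehat S$,
$$
\frac1M\sum_S\mathbb P_S(\widehat S=S)\le\frac{2\bar\mu\,\theta^2\,T}{\beta\bar\mu_\star\log d}+r_d .
$$

So if $d$ is large and $T\le\frac{\beta\bar\mu_\star}{8\bar\mu\theta^2}\log d$, every estimator errs with probability at least $1/2$ for some $S$. An estimator of the whole network also estimates row $i_\star$, so the same holds over $\mathcal G_{d,k}(\alpha)$. This is Theorem 4.1 of [1].

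Taking $h=\delta$ and $R=1/\delta$ makes $c$ independent of $\alpha$, and the two bounds match.

**Corollary 3.** There are $c_1,c_2,d_0>0$, depending only on the fixed parameters, such that for all $\alpha\le\delta$ and $d\ge d_0$, the minimax probability of error over $\mathcal G_{d,k}(\alpha)$ is

- at least $1/2$ if $T\le c_1\alpha^{-2}\log d$;
- at most $1/d$ if $T\ge c_2\alpha^{-2}\log d$.

### Previous results and what is new

The $\log d$ theorem, the estimator and the hard family are due to [1], and we know of no other proof of that theorem. The lower bound in [1] scales as $\alpha^{-2}$. For the upper bound, formal power counting there gives $\alpha^{-12}$, improved in its Appendix A.6 to $\alpha^{-4}\operatorname{polylog}(1/\alpha)$.

Related guarantees hold under other assumptions. Penalized least squares is analyzed in [2, 3, 4]. Mossel and Sridhar [5] recover the undirected graph of a non-stationary process in time $\log^{100}d$, without a weak-coupling assumption.

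What is new here is the proof, together with the $\alpha^{-2}$ upper bound. The proof in [1] has 22 lemmas and propositions for the upper bound and 8 for the lower bound. Ours has three lemmas in total.

| Step | In [1] | Here |
|---|---|---|
| Concentration | Cluster lifetimes, time blocks, Poisson martingale representation, Itô's formula | Independent copies and a finite Doob martingale |
| Covariances | Dynkin's formula, a Lyapunov equation, clipping and binning expansions | One comparison with the immigrants and a scalar linear equation |
| Lower bound | Fano, Girsanov, and an entropy bound for $X(0)$ via self-decomposable laws | The Poisson likelihood and Markov's inequality |

The individual devices are classical. Lemma 4 is a simple form of known exponential moment bounds [2, 6]. Obtaining concentration by splitting a Poisson process into independent pieces appears in [7]. The martingale estimate in Lemma 5 is Yurinskii's [8]; see also [9]. Comparison with uncoupled shot noise already underlies [1]. Truncating a likelihood ratio is a standard converse argument in channel coding [10]. We prove everything we need apart from the standard facts in the next section.

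## 2. Standard facts

A *configuration* $\omega$ is a counting measure on $[d]\times\mathbb R$. For a measurable $f=(f_1,\dots,f_d)\ge0$ write
$$
\omega(f)=\sum_j\int f_j\,d\omega_j,\qquad 
\|f\|_\infty=\sup_t\sum_jf_j(t),\qquad 
\|f\|_1=\int\sum_jf_j(t)\,dt .
$$

**Poisson processes** [11]. If $\Pi$ is Poisson with intensity $\rho$ and $f\ge0$ is $\rho$-integrable, then
$$
\mathbb E\,\Pi(f)=\int f\rho,\qquad \operatorname{Var}\Pi(f)=\int f^2\rho,\qquad 
\mathbb E\,e^{\Pi(f)}=\exp\int(e^f-1)\rho. \tag{1}
$$
These formulas also hold for bounded $f$ of either sign when $\int\rho<\infty$. On $(0,T]$, the Poisson law with bounded intensity $\rho$ has density
$$
e^{-\int_0^T(\rho-\nu)\,dt}\prod_{t\in\omega}\frac{\rho(t)}{\nu} \tag{2}
$$
with respect to the Poisson law of constant rate $\nu>0$.

**Intensity.** By definition, $\mathbb E\int_{(0,t]}\Psi\,dN_i=\mathbb E\int_0^t\Psi(s)\lambda_i(s)\,ds$ for every bounded predictable process $\Psi$.

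**Generations** (Hawkes and Oakes [12]; see also [11]). The stationary process can be constructed as $N=\sum_{p\ge0}N^{(p)}$. The *immigrants* $N^{(0)}_i$ are independent Poisson processes of rates $\mu_i$. Given generations $0,\dots,p$, the components of $N^{(p+1)}$ are independent Poisson processes with intensities
$$
\sum_j\theta_{ij}\int_{(-\infty,t)}e^{-\beta(t-s)}\,dN_j^{(p)}(s).
$$

These intensities are linear in $N^{(p)}$, and a sum of independent Poisson processes is Poisson with the summed intensity. Applying this one generation at a time gives the property on which our proof rests.

> **Splitting.** For every integer $n\ge1$, the process $N$ has the law of a sum of $n$ independent stationary Hawkes processes with the same interactions $\theta_{ij}$ and background rates $\mu_i/n$.

## 3. The upper bound

Throughout this section,
$$
\alpha,\ h,\ 1/R\ \le\ \delta\ \le\ \min\{1,\beta/(4kw_+)\}.
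$$
In particular $\sum_j\theta_{ij}\le\beta/4$ for every $i$. The value of $\delta$ is chosen at the end.

### Concentration

**Lemma 4.** For any background rates and any $f\ge0$ with $\|f\|_\infty\le1/2$,
$$
\mathbb E\,e^{N(f)}\le\exp\bigl(4\|f\|_1\max_i\mu_i\bigr).
$$

*Proof.* Define
$$
(Kf)_j(s)=2\sum_i\theta_{ij}\int_0^\infty e^{-\beta t}f_i(s+t)\,dt .
$$
Summing over $j$ and using $\sum_j\theta_{ij}\le\beta/4$ shows that $\|Kf\|\le\frac12\|f\|$ in both norms. So $g=\sum_{p\ge0}K^pf$ satisfies
$$
g=f+Kg,\qquad \|g\|_\infty\le1,\qquad \|g\|_1\le2\|f\|_1 .
$$
Since $e^x-1\le2x$ on $[0,1]$, formula (1) gives
$$
\mathbb E\bigl[e^{N^{(p+1)}(g)}\mid N^{(0)},\dots,N^{(p)}\bigr]\le e^{N^{(p)}(Kg)} .
$$
As $f+Kg=g$, the numbers
$$
a_p=\mathbb E\exp\bigl(N^{(0)}(f)+\dots+N^{(p-1)}(f)+N^{(p)}(g)\bigr)
$$
are therefore nonincreasing. By Fatou's lemma and (1),
$$
\mathbb E\,e^{N(f)}\le a_0\le\exp\bigl(2\|g\|_1\max_i\mu_i\bigr).\qquad\square
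$$

**Lemma 5.** Let $\Phi$ be a bounded measurable function of configurations with
$$
|\Phi(\omega+\omega')-\Phi(\omega)|\le\omega'(f)\quad\text{for all }\omega,\omega'.
$$
Suppose $\|f\|_\infty\le L$ and $\|f\|_1\le Ln$ for an integer $n\ge1$. Put $B=e^{4\mu_+}$. Then for $0<u\le L$,
$$
\mathbb P\bigl(|\Phi(N)-\mathbb E\Phi(N)|\ge nu\bigr)\le2\exp\Bigl(-\frac{nu^2}{16BL^2}\Bigr).
$$

*Proof.* By scaling, assume $L=1/2$. Split $N=N^1+\dots+N^n$ into independent processes with background rates $\mu_i/n$. By Lemma 4, each $G_a=N^a(f)$ satisfies
$$
\mathbb E\,e^{G_a}\le\exp\Bigl(4\cdot\frac n2\cdot\frac{\mu_+}n\Bigr)=\sqrt B .
$$

Let $\mathbb E_a$ denote expectation given $N^1,\dots,N^a$. Then $\Phi(N)-\mathbb E\Phi(N)$ is the sum of the martingale differences $D_a=(\mathbb E_a-\mathbb E_{a-1})\Phi(N)$. Since $\Phi(N-N^a)$ depends only on the other copies,
$$
D_a=(\mathbb E_a-\mathbb E_{a-1})\bigl[\Phi(N)-\Phi(N-N^a)\bigr].
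$$
Hence $|D_a|\le G_a+\mathbb EG_a$, and Jensen's inequality gives $\mathbb E_{a-1}e^{|D_a|}\le(\mathbb Ee^{G_a})^2\le B$.

For $|s|\le1$, the power series gives $e^{sx}\le1+sx+s^2e^{|x|}$. Thus $\mathbb E_{a-1}e^{sD_a}\le e^{Bs^2}$, and
$$
\mathbb E\,e^{s(\Phi(N)-\mathbb E\Phi(N))}\le e^{nBs^2}.
$$
Apply Markov's inequality with $s=\pm u/(2B)$. $\square$

### The true covariances

Put $v_j=\mu_j/(2\beta)$ and $\varepsilon=\delta^{1/4}$. Constants in $O(\cdot)$ depend only on the fixed parameters. In particular they do not depend on $\delta,\alpha,h,R$ or $d$.

**Lemma 6.** For all $i,j,\ell$,
$$
\operatorname{Cov}(Z_{j,0},Z_{\ell,0})=v_j\mathbf 1_{\{j=\ell\}}+O(\varepsilon),\qquad
\operatorname{Cov}(Z_{j,0},Y_{i,0})=h\theta_{ij}v_j+O(\alpha h\varepsilon).
$$

*Proof.* Apply Lemma 4 to $\frac12e^{\beta t}\mathbf 1_{\{t\le0\}}$ in coordinate $\ell$. This gives $\mathbb Ee^{X_\ell(0)/2}\le e^{2\mu_+/\beta}$. By stationarity,
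$$
\mathbb EX_\ell(t)^4=O(1),\qquad \mathbb E\lambda_\ell(t)=\mu_\ell+O(\alpha),\qquad \mathbb EN_\ell((0,h])=O(h).
$$

Let $V_\ell\le X_\ell(0)$ be the part of $X_\ell(0)$ contributed by immigrants. The $V_\ell$ are independent, and by (1) they have means $\mu_\ell/\beta$ and variances $v_\ell$. For $0\le t\le h$,
$$
\begin{aligned}
\mathbb E|X_\ell(0)-V_\ell|&=(\mathbb E\lambda_\ell(0)-\mu_\ell)/\beta=O(\alpha),\\
\mathbb E|X_\ell(0)-Z_{\ell,0}|&\le\mathbb EX_\ell(0)^2/R=O(1/R),\\
\mathbb E|X_\ell(0)-X_\ell(t)|&\le\beta h\,\mathbb EX_\ell(0)+\mathbb EN_\ell((0,h])=O(h).
\end{aligned}
$$
Each of these three differences $D$ has $\mathbb E|D|=O(\delta)$ and $\mathbb E|D|^3=O(1)$. By Cauchy–Schwarz,
$$
\mathbb ED^2\le(\mathbb E|D|\;\mathbb E|D|^3)^{1/2}=O(\varepsilon^2).
$$

Let $\tau$ be the first event time of node $i$ after $0$. Since $\mathbb P(\tau\le h)=O(h)$, Cauchy–Schwarz also gives $\mathbb E[\mathbf 1_{\{\tau\le t\}}X_\ell(t)^2]=O(\varepsilon^2)$. So both $Z_{\ell,0}$ and $\mathbf 1_{\{\tau>t\}}X_\ell(t)$ lie within $O(\varepsilon)$ of $V_\ell$ in $L^2$. This proves the first claim, and also
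$$
\operatorname{Cov}\bigl(Z_{j,0},\mathbf 1_{\{\tau>t\}}X_\ell(t)\bigr)=v_j\mathbf 1_{\{j=\ell\}}+O(\varepsilon),\qquad 0\le t\le h. \tag{3}
$$

For the second claim, put $\xi=Z_{j,0}-\mathbb EZ_{j,0}$ and
$$
\varphi(t)=\mathbb E[\xi\mathbf 1_{\{\tau\le t\}}]=-\mathbb E[\xi\mathbf 1_{\{\tau>t\}}].
$$
The covariance we want is $\varphi(h)$. The definition of intensity, with $\Psi(s)=\xi\mathbf 1_{\{\tau\ge s\}}$, gives
$$
\varphi(t)=\int_0^t\mathbb E\bigl[\xi\mathbf 1_{\{\tau>s\}}\lambda_i(s)\bigr]ds=\int_0^t\bigl(b(s)-\mu_i\varphi(s)\bigr)ds,
$$
where, by (3),
$$
b(s)=\sum_\ell\theta_{i\ell}\,\mathbb E\bigl[\xi\mathbf 1_{\{\tau>s\}}X_\ell(s)\bigr]=\theta_{ij}v_j+O(\alpha\varepsilon).
$$
Solving this linear equation, and using $e^{-\mu_i(h-s)}=1+O(\varepsilon)$, we get
$$
\varphi(h)=\int_0^he^{-\mu_i(h-s)}b(s)\,ds=h\theta_{ij}v_j+O(\alpha h\varepsilon).\qquad\square
$$

### Proof of Theorem 1

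**The empirical covariances.** Let $U=(U_r)_{0\le r<n}$ be any of the $2d+1$ sequences $1,Z_1,\dots,Z_d,Y_1,\dots,Y_d$, viewed as a function of the configuration. Its values lie in $[0,R]$. Clipping is 1-Lipschitz, so
$$
\sum_r|U_r(\omega+\omega')-U_r(\omega)|\le\omega'(f^U).
$$
Here $f^U=0$ for the constant sequence. Otherwise $f^U$ has a single nonzero coordinate:
$$
f^{Y_i}_i=\mathbf 1_{(0,nh]},\qquad f^{Z_j}_j(t)=\sum_{r=0}^{n-1}e^{-\beta(rh-t)}\mathbf 1_{\{t\le rh\}}.
$$
Put $\kappa=(1-e^{-\beta h})^{-1}$, which is at least $\max\{1,1/\beta\}$ because $h\le1$. Then $\|f^U\|_\infty\le\kappa$ and $\|f^U\|_1\le\kappa n$.

For any two such sequences $U,U'$, Lemma 5 therefore applies to $\Phi=\sum_rU_rU'_r$ with $f=R(f^U+f^{U'})$ and $L=2R\kappa$. Take $u=\alpha h\varepsilon/(3R)$. There are at most $9d^2$ pairs, and $n\ge T/2$. So with probability at least $1-18d^2e^{-c\alpha^2T}$, where $c=(h\varepsilon/3R)^2/(32BL^2)$, all pairs satisfy
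$$
\bigl|\overline{UU'}-\mathbb E[U_0U_0']\bigr|\le u .
$$

Work on this event. The case $U'=1$ controls the means, so every empirical covariance is within $3Ru=\alpha h\varepsilon$ of the true one. By Lemma 6, for all $i,j,\ell$,
$$
|\widehat\Sigma_{j\ell}-v_j\mathbf 1_{\{j=\ell\}}|\le\eta,\qquad 
|\widehat F_{ij}-h\theta_{ij}v_j|\le\alpha h\eta, \tag{4}
$$
where $\eta=C_0\delta^{1/4}$ and $C_0$ depends only on the fixed parameters. Put $v=\mu_-/(2\beta)$, and choose $\delta$ so small that
$$
2m\eta\le v,\qquad 4(1+kw_+)\eta<w_-v .
$$

**Screening.** Fix $i$. By (4), every parent scores at least $\alpha h(w_-v-\eta)>\alpha h\eta$, and every other node scores at most $\alpha h\eta$. Since $|S_i|\le m$, the set $C=\widehat C_i$ contains $S_i$.

**Regression.** Write $|\cdot|_\infty$ for the maximum norm on $\mathbb R^C$. By (4),
$$
|\widehat\Sigma_Cx|_\infty\ge(v-m\eta)|x|_\infty\ge\tfrac v2|x|_\infty\quad\text{for all }x,
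$$
so $\widehat\Sigma_C$ is invertible. Let $y=(h\theta_{ij})_{j\in C}$, whose entries sum to at most $\alpha hkw_+$. By (4) again,
$$
|\widehat y-y|_\infty\le\frac2v\bigl|(\widehat F_{ij})_{j\in C}-\widehat\Sigma_Cy\bigr|_\infty
\le\frac2v\,\alpha h\eta\,(1+kw_+)<\frac{\alpha w_-h}2 .
$$
The entries of $y$ are at least $\alpha w_-h$ on $S_i$ and vanish elsewhere. Hence $\widehat S_i=S_i$. $\square$

## 4. The lower bound

### Proof of Theorem 2

**The data.** Let $H$ be the entire paths, on $\mathbb R$, of all nodes other than $i_\star$. These are independent Poisson processes of rate $\bar\mu$, so the law of $H$ does not depend on $S$. Include in $H$ any randomness used by the estimator. Let $x=X_{i_\star}(0)$, and let $\omega$ be the target's events in $(0,T]$. Then $\widehat S$ is a function of $(H,x,\omega)$.

Under $\mathbb P_S$ and given $H$, the target is a Poisson process with intensity
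$$
\lambda_S(t)=\bar\mu_\star+\theta\sum_{j\in S}X_j(t-).
$$
By (1), $\lambda_S(t)$ has mean $\nu=\bar\mu_\star+k\theta\bar\mu/\beta$ and variance $k\theta^2\bar\mu/(2\beta)$. Since $k\theta<\beta$, we have $\bar\mu_\star\le\nu\le\bar\mu_\star+\bar\mu$.

Write $x=V+W$, where $V$ is the part contributed by immigrants. Then $V$ is independent of $H$, and $V,W,\omega$ are independent given $H$. If the target's last immigrant before time $0$ arrives at time $-\sigma$, then $V=e^{-\beta\sigma}(1+V')$, with $\sigma$ exponential and independent of $V'$. So $V$ has a density $q$, which depends only on $(\beta,\bar\mu_\star)$. We need nothing else about $q$.

Let $Q$ be the Poisson law of rate $\nu$ on $(0,T]$. Let $\Lambda_S(H,\omega)$ be the conditional density of $\omega$ with respect to $Q$, given by (2) with $\rho=\lambda_S$. Formula (1) with $f=\log(\lambda_S/\nu)$ gives
$$
\mathbb E_S[\Lambda_S\mid H]=e^{J_S},\qquad 
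J_S=\int_0^T\frac{(\lambda_S(t)-\nu)^2}{\nu}\,dt,\qquad 
\mathbb EJ_S=\frac{k\theta^2\bar\mu T}{2\beta\nu}. \tag{5}
$$

Put $A=M^{1/8}$ and define the event
$$
E_S=\{q(V)\le A,\ \ x\le A,\ \ \Lambda_S\le A^5\}.
$$

**Success on $E_S$ is rare.** Given $(H,W)$, the pair $(x,\omega)$ has density $q(x-W)\Lambda_S(H,\omega)$ with respect to $dx\,Q(d\omega)$. On $E_S$ this density is at most $A^6$. Therefore
$$
\mathbb P_S(\widehat S=S,\ E_S)\le A^6\,\mathbb E\int_0^A\!\!\int\mathbf 1_{\{\widehat S(H,x,\omega)=S\}}\,Q(d\omega)\,dx .
$$
The expectation is over $H$ alone, and the indicators sum over $S$ to at most $1$. Hence
$$
\frac1M\sum_S\mathbb P_S(\widehat S=S,\ E_S)\le\frac{A^7}M=\frac1A. \tag{6}
$$

**The complement of $E_S$.** Markov's inequality gives $\mathbb P_S(x>A)\le\nu/(\beta A)$. Applied conditionally on $H$ and then to $J_S$, together with (5), it also gives
$$
\mathbb P_S(\Lambda_S>A^5)\le\frac1A+\mathbb P(J_S>4\log A)\le\frac1A+\frac{k\theta^2\bar\mu T}{\beta\nu\log M}.
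$$
Combining these bounds with (6),
$$
\frac1M\sum_S\mathbb P_S(\widehat S=S)\le\frac{k\theta^2\bar\mu T}{\beta\bar\mu_\star\log M}
+\underbrace{\mathbb P(q(V)>A)+\frac{2+(\bar\mu_\star+\bar\mu)/\beta}{A}}_{r_d}.
$$
As $d\to\infty$ we have $A\to\infty$, so $r_d\to0$. Finally, $M\ge((d-1)/k)^k\ge d^{k/2}$ once $d$ is large in terms of $k$, which gives the stated bound. For the finitely many smaller $d$, take $r_d=1$. $\square$
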